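\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{Lemma}{subsection}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FF}{\mathbb{F}}
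\newcommand{\II}{\mathbb{I}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ul}{\underline}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{K3 displays and deformations of symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lau, the deformations of a scheme of K3 type of dimension $2n$ are classified by a display with a quadratic form, provided that the characteristic is $p>n+1$ and that the scheme has a projective lift to the Witt vectors. We prove this for every $n$ and every $p$, including $p=2$, without a lifting hypothesis. For odd $p$ we show that such a classification holds for a primitive symplectic variety if and only if $b_2=h^{1,1}+2$. The quadratic form may be degenerate modulo $p$.
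\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$, and let $\CCC$ be the category of local Artin $W$-algebras with residue field $k$.

The theorem of Serre--Tate, combined with \cite{Zink,Lau:Rel}, describes the deformations of an abelian variety over $A\in\CCC$ by displays over the Zink ring $\WW(A)$. Langer and Zink \cite{LZ} found an analogue for ordinary schemes of K3 type, in which the second cohomology with its Beauville--Bogomolov form takes the place of the first cohomology. Lau \cite[\S 8.2]{Lau} removed the condition of being ordinary.

For a scheme $X_0$ of dimension $2n$, Lau's theorem requires that the Hodge cohomology in degree $3$ vanishes, that the Beauville--Bogomolov form is perfect, and that $X_0$ lifts to a smooth projective scheme over $W$. It also requires $p>n+1$: the number $n(n+1)$ has to be invertible, and the $n$-th power of the symplectic form, which is divisible by $n!$, has to be non-zero. So in a given characteristic only finitely many dimensions are covered, and none if $p=2$. In this article we remove these restrictions.

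\begin{Defn}\label{Def:sympl}
We call a smooth proper geometrically connected $k$-scheme $X_0$ of dimension $2n>0$ \emph{primitive symplectic} if
\begin{enumerate}
\item $h^{1,0}=h^{0,1}=0$ and $h^{2,0}=h^{0,2}=1$,
\item a generator $\omega_0$ of $H^0(X_0,\Omega^2)$ induces an isomorphism $T_{X_0}\cong\Omega^1_{X_0}$,
\item some $x\in H^2_{\crys}(X_0/W)$ satisfies $x^{2n}\ne0$.
\end{enumerate}
We denote by $\rho$ a generator of $H^2(X_0,\OOO)$.
\end{Defn}

Condition (3) holds when $X_0$ is projective.

On the side of linear algebra, a \emph{K3 display} will be a display of type $(2,1,\ldots,1,0)$ with a quadratic form, where we ask only that the two extreme Hodge components are paired perfectly (Definition \ref{Def:K3}). The orthogonal group of such a form need not be smooth, so the deformation theory of $G$-displays in \cite{Lau} does not apply to it directly. Nevertheless the following holds (Corollary \ref{Co:prorep}).

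\begin{Prop}\label{Pr:Intro}
For every $p$, the deformations of a K3 display of rank $m+2$ over $k$ have no non-trivial automorphisms and are pro-represented by a power series ring over $W$ in $m$ variables.
\end{Prop}

Our main result is the following.

\begin{Thm}[Theorem \ref{Th:main}]\label{Th:Intro}
Let $X_0$ be primitive symplectic of dimension $2n$ with $b_2=h^{1,1}+2$. If $p=2$, assume that $\rho^n\neq0$. Then the second cohomology of each deformation $X$ of $X_0$ over $A\in\CCC$ is naturally a K3 display $\ul H(X)$ over $A$, and $X\mapsto\ul H(X)$ is an equivalence between deformations of $X_0$ and deformations of $\ul H(X_0)$.
\end{Thm}

The condition $b_2=h^{1,1}+2$ is necessary, since the two tangent spaces have dimensions $h^{1,1}$ and $b_2-2$. So for odd $p$ the theorem is optimal among primitive symplectic varieties. The condition $\rho^n\ne0$ is part of the definition of K3 type in \cite{LZ,Lau}, and for $n\le2$ it follows from Serre duality. We do not know whether it can be omitted when $p=2$ and $n\ge3$.

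The theorem applies to every scheme of K3 type in every characteristic (Corollary \ref{Co:K3type}), in particular to all K3 surfaces in characteristic $2$. It also applies to the Hilbert square of any K3 surface for every $p$, and to all Hilbert schemes of points on K3 surfaces for $p\ge5$, including those where the form is degenerate; see \S\ref{Se:examples}.

The main work is the construction of the integral quadratic form. The formula of Beauville used in \cite{LZ} has denominators which are divisible by the small primes. We define the form as an $n$-th root of $x\mapsto x^{2n}$ and normalise it to be primitive. For odd $p$, the Frobenius and the Kodaira--Spencer isomorphism then force the extreme Hodge components to be paired perfectly. For $p=2$ the Hodge weights are not smaller than $p$, and $\WW(A)\to A$ is not in general a divided power thickening, so we construct the display from prismatic cohomology. In this case we must also show that the bilinear form is even. This again follows from the Kodaira--Spencer isomorphism.

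Let us indicate the relation to other work. Yang \cite{Yang} and Fu--Huang--Li \cite{FHL} study deformations and crystalline Beauville--Bogomolov forms for liftable varieties of the known deformation types, under conditions on $p$. Brantner--Taelman \cite{BT} and Zou \cite{Zou} prove unobstructedness theorems in all characteristics. Zou's criterion assumes Hodge degeneration in degree $3$, while we have it in degree $2$. We therefore prove a variant in \S\ref{Se:univ}, following their method. The proof of Proposition \ref{Pr:Intro} uses the nilpotence argument of Zink and of \cite[\S7.1]{Lau}. The principle that only the weights of a tangent complex matter in such arguments is due to Gardner--Madapusi \cite{GM}; for its use for Shimura varieties at hyperspecial level see \cite{MY}. The proof of the rational Fujiki relation in \S\ref{Se:Fujiki} adapts the classical argument over the complex numbers; cf.\ \cite{Beauville,KV}.

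\subsection*{Terminology and Notation.}
We write $K=W[1/p]$ and $h^{i,j}=\dim H^j(X_0,\Omega^i)$, and $b_j$ is the rank of $H^j_{\crys}(X_0/W)$. Frobenius lifts are denoted by $\sigma$, and an upper index $\sigma$ or $\tau$ denotes base change. A small extension is a surjection $A'\to A$ in $\CCC$ whose kernel is annihilated by $\Fm_{A'}$. A bounded above complex of finite free modules over a noetherian local (or graded local) ring is minimal if its differentials vanish over the residue field. A bounded complex with finitely generated cohomology is quasi-isomorphic to a minimal complex, which is unique up to isomorphism.

\setcounter{tocdepth}{1}
\tableofcontents

\section{K3 displays}

\subsection{The Zink frame}

For $A\in\CCC$ let $\hat W(\Fm_A)$ be the ideal of $W(A)$ formed by the Witt vectors whose components lie in $\Fm_A$ and are almost all zero, and let $\WW(A)=W\oplus\hat W(\Fm_A)$. Define $u_0\in W(\ZZ_p)$ by $u_0=1$ if $p$ is odd and by $v(u_0)=2-[2]$ if $p=2$, where $v$ is the Verschiebung. Then $u_0$ is a unit with image $1$ in $W(\FF_p)$. Put
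\[
\vv(x)=v(u_0x),\qquad\theta=pu_0.
\]
By \cite[\S\S1--2]{Lau:Rel} the ring $\WW(A)$ is $p$-adically complete, the Frobenius $\sigma$ of $W(A)$ restricts to a Frobenius lift of $\WW(A)$, and $\vv$ maps $\WW(A)$ bijectively onto the kernel $\II(A)$ of $\WW(A)\to A$.

We define a graded ring $S=\ul\WW(A)$. Let $S_{\le0}=\WW(A)[t]$ with $\deg t=-1$. For $i\ge1$ let $S_i$ be a copy of the additive group $\WW(A)$, with elements written as $\vv_i(x)$. The multiplication is given by
\begin{gather*}
a\,\vv_i(x)=\vv_i(\sigma(a)x),\qquad \vv_i(x)\vv_j(y)=\vv_{i+j}(xy),\\
t\,\vv_1(x)=\vv(x),\qquad t\,\vv_{i+1}(x)=\vv_i(\theta x).
\end{gather*}
The identity and the Frobenius of $S_0$ extend to ring homomorphisms $\tau,\sigma:S\to S_0$ with
\[
\tau(t)=1,\quad\tau(\vv_i(x))=\vv(\theta^{i-1}x),\qquad\sigma(t)=\theta,\quad\sigma(\vv_i(x))=x.
\]
We put $s=\vv_1(1)$. For example $\ul\WW(k)=W[s,t]/(st-p)$. If $p$ is odd or $pA=0$, this is the Zink frame of \cite[\S2.1]{Lau}.

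For a complete noetherian local $W$-algebra $R$ with residue field $k$ we define $\ul\WW(R)$ by passing to the limit in each degree. The facts quoted above still hold. If $R$ is $p$-torsion free, $\theta$ is a non-zero divisor and $\ul\WW(R)$ is the Rees ring of the ideals $\vv(\theta^{i-1}\WW(R))$. Each $A$ is a quotient of such a ring, which shows that the above formulas are consistent.

\subsection{Definition and normal form}

Fix $m\ge0$. Indices $\alpha,\beta$ run through $\{+,1,\ldots,m,-\}$, and we put $w_+=2$, $w_1=\dots=w_m=1$, $w_-=0$.

\begin{Defn}\label{Def:K3}
Let $S=\ul\WW(A)$ and $\lambda\in W^\times$. A \emph{K3 display} over $A$ of rank $m+2$ with multiplier $\lambda$ is a triple $\ul M=(M,F,Q)$ consisting of a graded $S$-module $M$ which has a basis $(e_\alpha)$ with $\deg e_\alpha=w_\alpha$, an isomorphism $F:M^\sigma\to M^\tau$, and a quadratic form $Q:M\to S$, such that for $B(x,y)=Q(x+y)-Q(x)-Q(y)$ we have
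\begin{enumerate}
\item $Q(M_i)\subseteq S_{2i-2}$ and $B(M_i,M_j)\subseteq S_{i+j-2}$,
\item $Q^\tau\circ F=\lambda Q^\sigma$,
\item $B(e_+,e_-)\in S_0^\times$.
\end{enumerate}
The same definition applies over $R$. In deformations, $\lambda$ is kept fixed.
\end{Defn}

Condition (3) says that $B(M_2,M_0)$ contains a unit, so it is independent of the basis. The K3 displays of \cite[\S8]{Lau} are the case where $p$ is odd, $\lambda=1$, and $B$ is perfect. For a K3 display over $k$ we write $\Fil^i$ for the image of $M_i$ in $M^\tau/p$.

\begin{Lemma}\label{Le:normal}
A K3 display over $k$ has a homogeneous basis with $Q(e_\pm)=0$, $B(e_+,e_-)=1$, and $B(e_\pm,e_i)=0$ for $1\le i\le m$.
\end{Lemma}

\begin{proof}
We may assume that $B(e_+,e_-)=1$. Let $a=Q(e_+)\in S_2$ and $d=Q(e_-)\in S_{-2}$. Since $ad\in pW$ there is $\xi\in W$ with $1+\xi+ad\xi^2=0$. Replace $e_+$ by $(1+2\xi ad)^{-1}(e_++\xi ae_-)$, then $e_-$ by $e_--de_+$, and finally $e_i$ by $e_i-B(e_i,e_-)e_+-B(e_i,e_+)e_-$.
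\end{proof}

\subsection{Deformations}\label{Se:def}

Let $A'\to A$ be a small extension with kernel $J$, and let $\KKK$ be the kernel of the surjection $\ul\WW(A')\to\ul\WW(A)$. We have
\[
\KKK_0=\hat W(J)=\bigoplus_{l\ge0}v^l[J],
\]
and this group is annihilated by $W(\Fm_{A'})$, by $p$, and by $\sigma$. In particular $\vv=v$ on $\KKK_0$, and $\KKK$ is a graded module over $\bar S=\ul\WW(k)$. We say that $t^iv^l[J]$ has \emph{level} $l$ and that $\vv_i(v^l[J])$ has level $l+1$. Then $\KKK$ is the direct sum of its levels. The action of $\bar S$ and the map $\tau$ preserve each level, while $\sigma$ lowers the level by one and vanishes on level zero. The map $\tau:\KKK_j\to\KKK_0$ is bijective for $j\le0$. For $j=1$ it is injective with cokernel $J$, of level zero.

Let $(\bar M,\bar F,\bar Q)$ be a K3 display over $k$. Let $\EEE$ and $\QQQ$ be the graded $\bar S$-modules of endomorphisms and of quadratic forms of $\bar M$, the latter graded so that $\bar Q$ has degree zero. Define $\delta:\EEE\to\QQQ$ by $\delta(y)(x)=\bar B(x,yx)$. We consider the complex $C$ with terms
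\begin{gather*}
C^0=(\EEE\otimes_{\bar S}\KKK)_0,\qquad
C^1=(\EEE^\tau\otimes_W\KKK_0)\oplus(\QQQ\otimes_{\bar S}\KKK)_0,\\
C^2=\QQQ^\tau\otimes_W\KKK_0
\end{gather*}
and differentials
\[
d(y)=(\varphi y-y^\tau,\ \delta y),\qquad d(\xi,\eta)=\delta\xi+\eta^\tau-\varphi\eta,
\]
where $\varphi y=\bar Fy^\sigma\bar F^{-1}$ and $\varphi\eta=\lambda\,\eta^\sigma\circ\bar F^{-1}$. Definition \ref{Def:K3} (2) gives $\delta\varphi=\varphi\delta$, so $d^2=0$.

\begin{Lemma}\label{Le:complex}
We have $H^0(C)=H^2(C)=0$. Each class in $H^1(C)$ contains a cocycle $(\xi,\eta)$ of level zero. For such a cocycle the element $\xi\in\End(\bar M^\tau/p)\otimes J$ maps $\Fil^2$ into $\Fil^1\otimes J$, and this defines an isomorphism
\[
H^1(C)\cong\Hom(\Fil^2,\Fil^1/\Fil^2)\otimes_kJ.
\]
\end{Lemma}

\begin{proof}
The elements of level $\le l$ form an exhaustive increasing filtration of $C$ by subcomplexes, indexed by $l\ge0$. The associated graded complex is obtained by omitting $\varphi$.

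Choose a basis as in Lemma \ref{Le:normal}, with coordinates $x_\alpha$. For $-2\le j\le2$ let $\EEE^j$ be the $W$-span of the elementary matrices $e_\alpha\mapsto e_\beta$ with $w_\alpha-w_\beta=j$, and let $\QQQ^j$ be the $W$-span of the monomials $x_\alpha x_\beta$ with $w_\alpha+w_\beta-2=j$. Since $\bar Q\in\QQQ^0$ we have $\delta(\EEE^j)\subseteq\QQQ^j$. Up to signs, the graded complex is the direct sum over $j$ of
\[
[\EEE^j\xrightarrow{\ \delta\ }\QQQ^j]\otimes_W[\KKK_j\xrightarrow{\ \tau\ }\KKK_0].
\]
For $j\le0$ the second factor is contractible. For $j=2$ the first factor is contractible, because $\delta(e_+\mapsto e_-)=x_+^2$. For $j=1$ we have $\delta(e_i\mapsto e_-)=x_+x_i$, so $\delta$ is split surjective, and its kernel projects isomorphically onto the span of the matrices $e_+\mapsto e_i$. Hence the cohomology of the graded complex is $J^m$, in degree one and level zero. It follows that the inclusion of the level zero subcomplex into $C$ is a quasi-isomorphism. Finally $\KKK_2$ has no component of level zero, so for a cocycle of level zero the $\EEE^2$-component of $\xi$ vanishes.
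\end{proof}

\begin{Prop}\label{Pr:lift}
Let $\ul M$ be a K3 display over $A$ with reduction $(\bar M,\bar F,\bar Q)$. Lifts of $\ul M$ to $A'$ exist and have no non-trivial automorphisms, and their isomorphism classes form a torsor under $H^1(C)$.
\end{Prop}

\begin{proof}
The graded module $M$ has a free lift $M'$, unique up to isomorphism. The pairs $(F',Q')$ on $M'$ which lift $(F,Q)$ and satisfy (1) of Definition \ref{Def:K3} form a torsor under $C^1$, where $(\xi,\eta)$ sends $(F',Q')$ to $((1+\xi)F',Q'+\eta)$. Condition (3) is automatic. The defect of (2),
\[
Q'^\tau-\lambda Q'^\sigma\circ F'^{-1}\in C^2,
\]
changes by $d(\xi,\eta)$ under this action. Since $H^2(C)=0$, the pairs that satisfy (2) form a torsor under the cocycles. The automorphisms of $M'$ that lift the identity are the maps $1+y$ with $y\in C^0$, and the pull-back by $1+y$ acts on the pairs by $d(y)$. Now use that $H^0(C)=0$.
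\end{proof}

\begin{Cor}\label{Co:prorep}
Deformations of a K3 display of rank $m+2$ over $k$ have no non-trivial automorphisms, and the deformation functor is pro-represented by a power series ring over $W$ in $m$ variables.
\end{Cor}

\begin{proof}
The first assertion follows from Proposition \ref{Pr:lift} by induction. The functor $\ul\WW$ commutes with fibre products $A'\times_AA''$, and automorphisms of free graded modules lift along a surjection $A'\to A$. Hence the deformation functor commutes with such fibre products. It is formally smooth, and its value on a trivial square zero extension $k\oplus J$ is $J^m$, functorially in $J$. Schlessinger's criterion gives the result.
\end{proof}

\section{The universal deformation}\label{Se:univ}

From now on $X_0$ is primitive symplectic of dimension $2n$ with $b_2=m+2$, where $m=h^{1,1}$. Condition (3) of Definition \ref{Def:sympl} is not used in this section.

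\subsection{Obstructions}

We have $H^1_{\dR}(X_0)=0$, and the inequalities $b_2\le\dim H^2_{\dR}(X_0)\le m+2$ are equalities. So all differentials that start in total degree $2$ vanish, both in the Hodge and conjugate spectral sequences of $X_0$ and in the minimal complex of $R\Gamma_{\crys}(X_0/W)$. Hence for every $W$-algebra $A$ we have
\begin{equation}\label{Eq:crys}
H^2(R\Gamma_{\crys}(X_0/W)\otimes_W^LA)=H^2_{\crys}(X_0/W)\otimes_WA\cong A^{m+2}.
\end{equation}
A deformation $X$ over $A\in\CCC$ will be called \emph{constant modulo $p$} if it induces the trivial deformation over $A/p$.

\begin{Lemma}\label{Le:length}
If $X$ is constant modulo $p$, then $\omega_0$ lifts to a closed $2$-form on $X$. Moreover the differential that starts in degree $2$ vanishes in the minimal complexes of $R\Gamma_{\dR}(X/A)$ and of $R\Gamma(X,\Omega^i)[-i]$ for $i=0,1,2$.
\end{Lemma}

\begin{proof}
Crystalline base change identifies $R\Gamma_{\dR}(X/A)$ with the complex in \eqref{Eq:crys}. If $\ell$ denotes length, it follows that
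\[
(m+2)\ell(A)=\ell(H^2_{\dR}(X/A))\le\sum_i\ell(H^{2-i}(X,\Omega^i))\le(m+2)\ell(A).
\]
Equality on the right gives the assertion on the minimal complexes, so $\omega_0$ lifts. Equality in the middle shows that every global $2$-form is closed.
\end{proof}

\begin{Lemma}\label{Le:obstruction}
Let $A'\to A$ be a small extension with kernel $J\subseteq pA'$ such that the natural divided powers of $pA'$ satisfy $\gamma_i(J)=0$ for $i\ge2$. Then every deformation $X$ over $A$ which is constant modulo $p$ lifts to $A'$.
\end{Lemma}

\begin{proof}
Choose an affine cover $(U_a)$ of $X$, smooth lifts $U'_a$ to $A'$, and on the overlaps isomorphisms $g_{ab}:U_b'\to U_a'$ that lift the identity. The differences $o_{abc}$ between $g_{ac}$ and $g_{ab}g_{bc}$ represent the obstruction $o\in H^2(X_0,T)\otimes J$. It suffices to show that the contraction $o\lrcorner\,\omega_0$ vanishes in $H^2(X_0,\Omega^1)\otimes J$.

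Let $D_{a_0\ldots a_j}$ be the divided power envelope of $U_{a_0}\cap\dots\cap U_{a_j}$ in $U'_{a_0}\times\dots\times U'_{a_j}$, with ideal $\JJJ$. Let $D$ be the total \v Cech--de Rham complex of these envelopes, filtered by $\Fil^i=\JJJ^{[i-\bullet]}\Omega^\bullet$. It is flat over $A'$ and computes
\[
R\Gamma_{\crys}(X/A')=R\Gamma_{\crys}(X_0/W)\otimes^L_WA'.
\]
Restriction to the diagonal is a filtered quasi-isomorphism from $D\otimes A$ and $D\otimes k$ to the \v Cech--de Rham complexes of $X$ and $X_0$; see \cite[\S7]{BO}.

Represent a closed lift $\omega$ of $\omega_0$ by a cocycle in $\Fil^2(D\otimes A)$ and lift it to a cochain $(\omega_a,\nu_{ab},\mu_{abc})$ in $\Fil^2D$. The coboundary of this cochain lies in
\[
\Fil^2D\cap JD=\Fil^1(D\otimes k)\otimes J
\]
and defines a class $\partial\in H^3(X_0,\Omega^{\ge1})\otimes J$. The image of $\partial$ in $H^3_{\dR}(X_0)\otimes J$ is zero because $H^2(D)\to H^2(D\otimes A)$ is surjective by \eqref{Eq:crys}. Since $H^2_{\dR}(X_0)\to H^2(X_0,\OOO)$ is surjective, it follows that $\partial=0$.

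The image of $\partial$ in $H^2(X_0,\Omega^1)\otimes J$ is represented by the restriction to the diagonal of $\nu_{bc}-\nu_{ac}+\nu_{ab}\pm d\mu_{abc}$. This form lies in $J\Omega^1$, so we may instead pull it back along $(g_{ac},g_{bc},\id):U'_c\to D_{abc}$. The function $\mu_{abc}\in\JJJ^{[2]}$ pulls back to zero. After changing each $\nu_{ab}$ by an element of $J\Omega^1$ we can assume that it pulls back to zero along $(g_{ab},\id)$. Then only the pull-back of $\nu_{ab}$ along $(g_{ac},g_{bc})$ remains.

To compute it, choose local coordinates $x_i$ and let $\xi_i=x_i\otimes1-1\otimes x_i$. Over $k$ we can write $\nu_{ab}\equiv\sum\xi_i\eta_i$ modulo $\JJJ^{[2]}\Omega^1+\sum\JJJ d\xi_i$ with $\eta_i\in\Omega^1_{X_0}$. In the cocycle relation $d\nu_{ab}=\pm(pr_1^*\omega-pr_2^*\omega)$, the terms which are linear in the $d\xi_i$ give $\eta_i=\pm(\partial/\partial x_i)\lrcorner\,\omega_0$. The pull-back of $\nu_{ab}$ along $(g_{ab}g_{bc},g_{bc})$ is zero, so its pull-back along $(g_{ac},g_{bc})$ is $\pm o_{abc}\lrcorner\,\omega_0$. Thus $o\lrcorner\,\omega_0=0$.
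\end{proof}

\subsection{Cohomology of the universal family}

Since $H^0(X_0,T)=0$, deformations of $X_0$ have no non-trivial automorphisms, and there is a universal deformation $\XXX$ over $\Spf R$. Let $H=H^2_{\dR}(\XXX/R)$.

\begin{Prop}\label{Pr:univ}
We have $R\cong W[[z_1,\ldots,z_m]]$. The module $H$ is free, the graded pieces of its Hodge filtration are the modules $H^{2-i}(\XXX,\Omega^i)$, which are free of ranks $1,m,1$, and all these modules commute with base change. If $\omega$ generates $\Fil^2H$ and $\nabla_i$ denotes the Gauss--Manin derivative along $\partial/\partial z_i$, then $\omega,\nabla_1\omega,\ldots,\nabla_m\omega$ is a basis of $\Fil^1H$.
\end{Prop}

\begin{proof}
By \cite[Theorem 1.3]{AS}, the differential $d_2:H^0(\Omega^2)\to H^2(\Omega^1)$ in the conjugate spectral sequence is, up to sign and Frobenius twist, the contraction with the obstruction to lifting $X_0$ to $W/p^2$. Hence this obstruction vanishes; this step is taken from \cite{Zou}. For $j\ge2$ and $i\ge2$ we have $\gamma_i(p^j)\in p^{j+1}W$. So Lemma \ref{Le:obstruction} gives a formal lift of $X_0$ to $W$. Since $\dim H^1(X_0,T)=m$, we can write $R=W[[z_1,\ldots,z_m]]/I$ with $I\subseteq p(z)+(z)^2$.

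Let $A_r=W[x_1,\ldots,x_m]/(x)^r$. The assignment $z_i\mapsto px_i$ defines a deformation over $A_r/p^2$ which is constant modulo $p$. We factor the maps $A_r/p^{j+1}\to A_r/p^j$ for $j\ge2$ into small extensions and apply Lemma \ref{Le:obstruction}. This gives homomorphisms
\[
\pi_r:R\to A_r,\qquad z_i\mapsto py_i,\qquad y_i\equiv x_i\bmod p.
\]
For a non-zero $h\in W[[z]]$ write $h(pz)=p^ah_1(z)$, where $h_1$ reduces to a non-zero polynomial modulo $p$. Then $\pi_r(h)=p^ah_1(y)$ is non-zero for large $r$. Hence $I=0$, and the $\pi_r$ are jointly injective.

By Lemma \ref{Le:length} for the rings $A_r/p^j$, the differential that starts in degree $2$ vanishes in the minimal complexes of $R\Gamma_{\dR}(\XXX/R)$ and $R\Gamma(\XXX,\Omega^i)[-i]$. These complexes are zero in degree $1$, so their $H^2$ is free and commutes with base change. Counting lengths over each Artin quotient of $R$ shows that the Hodge spectral sequence degenerates in degree $2$. Finally, the class of $\nabla_i\omega$ in $H^1(X_0,\Omega^1)$ is the contraction of $\omega_0$ with the Kodaira--Spencer class of $\partial/\partial z_i$, and these classes form a basis of $H^1(X_0,T)$.
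\end{proof}

We fix the coordinates $z_i$ and define $\sigma$ on $R$ by $z_i\mapsto z_i^p$. The crystalline Frobenius is a $\sigma$-linear endomorphism $F$ of $H$ with
\begin{equation}\label{Eq:horizontal}
\nabla_i(Fx)=pz_i^{p-1}F(\nabla_ix).
\end{equation}
The trace $\tr:H^{4n}_{\dR}(\XXX/R)\cong R$ is horizontal, and $\tr\circ F=p^{2n}\sigma\circ\tr$.

\begin{Remark}\label{Rk:rho}
Assume that $\rho^n\ne0$, and let $e_-\in H$ generate $H/\Fil^1H$. The form $\omega^n$ is $n!$ times the Pfaffian of $\omega$, which generates $\Omega^{2n}_{\XXX/R}$. Hence
\[
\tr(\omega^ne_-^n)\in n!\,R^\times.
\]
In particular condition (3) of Definition \ref{Def:sympl} is automatic in this case.
\end{Remark}

\section{The quadratic form}

\subsection{The Fujiki relation}\label{Se:Fujiki}

Let $V=H^2_{\crys}(X_0/W)[1/p]$ with the Hodge filtration given by the formal lift $z=0$. By the crystalline comparison theorem for smooth proper formal schemes \cite[Theorem 1.1]{BMS}, $V$ is weakly admissible. This has the following consequences.
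\begin{enumerate}
\item[(i)] The determinant of $F$ on $V$ has valuation $m+2$.
\item[(ii)] The slopes of $V$ lie in $[0,2]$, and $2$ has multiplicity at most one.
\item[(iii)] If $\Fil^1V$ is stable under $F$, then $V/\Fil^1V$ has slope $0$.
\end{enumerate}
The connection identifies $H\otimes_RK[[z]]$ with $V\otimes_KK[[z]]$, compatibly with $F$ and with cup products. Thus $\omega$ becomes a power series $\omega(z)$ with coefficients in $V$.

\begin{Prop}\label{Pr:Fujiki}
There are a non-zero quadratic form $q$ on $V$ and $a\in K^\times$ with $\tr(x^{2n})=a\,q(x)^n$ for $x\in V$ and $q(\omega(z))=0$.
\end{Prop}

\begin{proof}
The polynomial $f(x)=\tr(x^{2n})$ is non-zero by assumption. Let $\mathfrak P$ be the kernel of
\[
\Sym(V^*)\to K[[z]][y],\qquad l\mapsto y\,l(\omega(z))\quad\text{for }l\in V^*.
\]
This is a homogeneous prime ideal. Its height is at most one by the Jacobian criterion, since $\omega$ and its first derivatives are $m+1$ independent vectors. As $\omega^{n+1}=0$, the partial derivatives of $f$ of order $<n$ lie in $\mathfrak P$. Hence $\mathfrak P=(g)$ for an irreducible homogeneous $g$, and $g^n$ divides $f$. So $\deg g\le2$, and if $\deg g=2$ we take $q=g$.

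Assume that $g$ is linear. Its kernel is $\Fil^1V$. Let $g'=\sigma^{-1}\circ g\circ F$. Since $f\circ F=p^{2n}\sigma\circ f$, also $g'^n$ divides $f$. If $g'$ is not a multiple of $g$ we take $q=gg'$. Otherwise $g'\in W^\times g$ by (iii). Then $h=f/g^n$ defines a non-zero homomorphism from $\Sym^nV$ to an isocrystal of rank one and slope $2n$. By (ii), $h$ is a multiple of $l^n$, where $l$ is the projection to the slope $2$ part of $V$. We take $q=gl$.
\end{proof}

\subsection{Bounded denominators}

Let $\Lambda=W[[z_1,\ldots,z_d]]$ with $\sigma(z_i)=z_i^p$ and let $\hat\Lambda=K[[z_1,\ldots,z_d]]$. We use Dwork's observation: for a $\sigma$-linear endomorphism of a finite free $\hat\Lambda$-module, each fixed vector modulo $(z)$ lifts to a unique fixed vector, because the endomorphism contracts the multiples of $(z)$. For example, if $\epsilon\in\Lambda$ has constant term $1$, the unique solution of $h=\epsilon\,\sigma(h)$ in $\hat\Lambda$ with $h(0)=1$ is $\prod_{i\ge0}\sigma^i(\epsilon)$, which lies in $\Lambda^\times$.

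\begin{Lemma}\label{Le:bounded}
Let $E\in\Lambda$ be a prime element with $E(0)=p$. Let $P$ be a finite free $\Lambda$-module and let $\Phi:P^\sigma\to P$ be a linear map which is bijective after inverting $E$. Let $f$ be a form of degree $2n$ on $P$ with $f\circ\Phi=\epsilon E^{2n}f^\sigma$ for some $\epsilon\in\Lambda^\times$. Assume that at $z=0$ the form $f$ is non-zero and proportional over $K$ to the $n$-th power of a quadratic form. Then there is a symmetric bilinear form $b:P\times P\to\Lambda$, not divisible by $p$, such that
\[
b\circ\Phi=\lambda E^2b^\sigma,\qquad f(x)=a\,b(x,x)^n
\]
with $\lambda\in W^\times$ and $a\in p^\ZZ\Lambda^\times$.
\end{Lemma}

\begin{proof}
At $z=0$ write $f(x)=a_0b_0(x,x)^n$. By unique factorisation we have $b_0\circ\Phi=\lambda_0p^2b_0^\sigma$ with $\lambda_0^n=\epsilon(0)\sigma(a_0)/a_0$, so $\lambda_0\in W^\times$. Since $E$ is a unit of $\hat\Lambda$, the form $b_0$ lifts uniquely to a symmetric form $\hat b$ over $\hat\Lambda$ with $\hat b\circ\Phi=\lambda_0E^2\hat b^\sigma$. Let $a_1\in a_0\Lambda^\times$ be the solution of $\lambda_0^na_1=\epsilon\,\sigma(a_1)$ with constant term $a_0$. Then $a_1\hat b(x,x)^n$ and $f$ satisfy the same Frobenius equation and agree at $z=0$, so they are equal.

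Choose $x_0\in P$ such that $\hat b(x_0,x_0)$ is a unit of $\hat\Lambda$. The polynomial $\hat b(x_0+x,x_0+x)/\hat b(x_0,x_0)$ is the $n$-th root with constant term $1$ of $f(x_0+x)/f(x_0)$, so its coefficients lie in $\Frac\Lambda$. Thus for some $h\in\hat\Lambda$ the coefficients of $b_1=h\hat b$ lie in $\Lambda$ and have no common divisor. The same holds for $b_1^\sigma$ because $\sigma$ is finite flat, and the greatest common divisor of the coefficients of $b_1\circ\Phi$ is a power $E^j$. Comparing these two proportional forms gives
\[
E^2h/\sigma(h)\in E^j\Lambda^\times.
\]
So $h$ and $\sigma(h)$ vanish to the same order at $z=0$, which means that $h(0)\ne0$. Evaluation at $z=0$ gives $j=2$. Hence $h/\sigma(h)\in\Lambda^\times$ and therefore $h\in h(0)\Lambda^\times$. We take $b=h(0)\hat b$.
\end{proof}

\subsection{Odd characteristic}\label{Se:odd}

Let $p$ be odd. Put $e_+=\omega$ and $e_i=\nabla_i\omega$, and complete these elements by $e_-$ to a basis of $H$. We have $F(\Fil^iH)\subseteq p^iH$ for $i\le2$, because on the de Rham complex of a divided power envelope the Frobenius maps $\JJJ^{[i-j]}\Omega^j$ into $p^i\Omega^j$ when $i<p$. By (i) of \S\ref{Se:Fujiki}, the elements
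\[
\tilde e_\alpha=p^{-w_\alpha}Fe_\alpha
\]
form a basis of $H$.

Lemma \ref{Le:bounded} with $\Lambda=R$, $E=p$, and $f(x)=\tr(x^{2n})$ gives a form $b$ on $H$, not divisible by $p$, with
\begin{equation}\label{Eq:b-odd}
b(\tilde e_\alpha,\tilde e_\beta)=\lambda\,p^{2-w_\alpha-w_\beta}\,\sigma(b(e_\alpha,e_\beta)).
\end{equation}
By Dwork's observation, $b$ is the horizontal extension of its value at $z=0$, which is proportional to the bilinear form of $q$. So $b(\omega,\omega)=0$, and by differentiation $b(\omega,\Fil^1H)=0$.

\begin{Prop}\label{Pr:odd}
The element $c=b(e_+,e_-)$ is a unit of $R$.
\end{Prop}

\begin{proof}
We have $b(\omega,H)=cR$ and therefore
\[
b(e_i,e_j)=-b(\omega,\nabla_ie_j)\in cR
\]
for $1\le i,j\le m$. So the right side of \eqref{Eq:b-odd} is zero if $w_\alpha+w_\beta>2$, lies in $\sigma(c)R$ if $w_\alpha+w_\beta=2$, and lies in $pR$ otherwise. Thus all values of $b$ lie in the ideal $(p,c^p)$. In particular $c\in(p,c^p)$. If $c$ is not a unit, this implies $c\in pR$. Then $b$ is divisible by $p$, a contradiction.
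\end{proof}

\section{Characteristic two}\label{Se:two}

In this section $p=2$ and $\rho^n\ne0$. The second assumption enters only through Proposition \ref{Pr:unit}.

\subsection{Prismatic cohomology}

Let $\FS=R[[u]]$ with $\sigma(u)=u^2$ and let $E=2-u$, so $\FS/E=R=\FS/u$. Let $\Fn=(z,u)\subset\FS$, and let $\FR=\FS[s,t]/(st-E)$ with $\deg s=1$ and $\deg t=-1$. Over $R_r=R/(z)^r$ the family $\XXX$ is a smooth proper $2$-adic formal scheme, and $(\FS/(z)^r,(E))$ is a bounded prism. Its prismatic cohomology and the steps of the Nygaard filtration are perfect complexes, compatible with base change. In the limit over $r$ we obtain perfect complexes $L$ and $\Fil^iL^\sigma$ over $\FS$ and a Frobenius $\Phi:L^\sigma\to L$, which is an isomorphism after inverting $E$. The sum
\[
\NNN=\bigoplus_{i\in\ZZ}\Fil^iL^\sigma
\]
is a complex of graded $\FR$-modules, where $t$ acts by the transition maps and $s$ by $E$. We use the following results of \cite[Theorems 1.8 and 15.3]{BS} and \cite[\S\S5.1--5.2]{BL}.
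\begin{enumerate}
\item[(a)] For $i\le0$ we have $\Fil^iL^\sigma=L^\sigma$. The divided Frobenius maps $E^{-i}\Phi:\Fil^iL^\sigma\to L$ are compatible with $s$ and are isomorphisms for $i\ge2n$.
\item[(b)] The derived quotient $\NNN/s$ is the Rees complex of the Hodge filtration of $R\Gamma_{\dR}(\XXX/R)$. In particular $L^\sigma/E=R\Gamma_{\dR}(\XXX/R)$.
\item[(c)] We have $L^\sigma/u=R\Gamma_{\dR}(\XXX/R)$, compatibly with the crystalline Frobenius.
\end{enumerate}
The identifications in (b) and (c) are multiplicative. They agree modulo $(2,u)$, because both are specialisations of one comparison isomorphism which commutes with base change of prisms; see \cite[\S1]{LL}.

\begin{Lemma}\label{Le:BK}
The modules $\FM=H^2(L)$ and $H^{4n}(L)$ are free and commute with base change. The second has rank one, and on it $\Phi$ is $E^{2n}$ times an isomorphism. There are bases $(e_\alpha)$ of $N=\FM^\sigma$ and $(e'_\alpha)$ of $\FM$ with $\Phi(e_\alpha)=E^{w_\alpha}e'_\alpha$ such that the $e_\alpha$ with $w_\alpha\ge i$ generate $\Fil^iH$ in $N/E=H$.
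\end{Lemma}

\begin{proof}
Consider the minimal complex of $L$ over the local ring $\FS_\Fn$. Since $E\notin\Fn$, it is isomorphic to its base change by $\sigma$. So the ideal $I\subseteq\Fn\FS_\Fn$ generated by the coefficients of its differentials is also generated by $\sigma(I)$. As $\sigma(\Fn)\subseteq\Fn^2$, we get $I=0$. By (c), $H^j(L^\sigma)$ has generic rank $b_j$.

By (a), the cohomology of $\NNN$ is bounded and finitely generated over $\FR$. Let $P$ be its graded minimal complex. By (b) we have
\[
P^j\otimes_\FR k=\bigoplus_iH^{j-i}(X_0,\Omega^i),
\]
with the $i$-th summand in degree $i$. Thus $P^1=0$, the module $P^2$ has a basis with degrees $w_\alpha$, and the last term $P^{4n}$ is free of rank one, generated in degree $2n$. By (a) we have $P/(t-1)=L^\sigma$ and $P/(s-1)=L$. Since $b_2=m+2$ and $b_{4n}=1$, the differentials $P^2\to P^3$ and $P^{4n-1}\to P^{4n}$ vanish modulo $t-1$. Being homogeneous, they vanish. We let $e_\alpha$ and $e'_\alpha$ be the images of a homogeneous basis of $P^2$ modulo $t-1$ and $s-1$, and proceed in the same way in degree $4n$.
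\end{proof}

Let $\tilde e_\alpha=e'_\alpha\otimes1$, a second basis of $N$. The $\sigma$-linear endomorphism $F(x)=\Phi(x)\otimes1$ of $N$ satisfies $Fe_\alpha=\sigma(E)^{w_\alpha}\tilde e_\alpha$, and on $N/u=H$ it is the crystalline Frobenius.

Choose a generator of $H^{4n}(L)$. By Proposition \ref{Pr:Fujiki} and (c), Lemma \ref{Le:bounded} applies to the form $x\mapsto x^{2n}$ on $\FM$. It gives a form $b'$ on $\FM$ and $\lambda'\in W^\times$. Put $b=b'^\sigma$ and $\lambda=\sigma(\lambda')$. Then $b$ is a form on $N$ which is not divisible by $2$, and
\begin{equation}\label{Eq:b-two}
b'(e'_\alpha,e'_\beta)=\lambda'E^{2-w_\alpha-w_\beta}b(e_\alpha,e_\beta),
\qquad
b(\tilde e_\alpha,\tilde e_\beta)=\sigma(b'(e'_\alpha,e'_\beta)).
\end{equation}
In particular $b(e_+,e_+)\in E^2\FS$ and $b(e_+,e_i)\in E\FS$.

\subsection{Integrality and parity}

\begin{Prop}\label{Pr:unit}
The element $c=b(e_+,e_-)$ is a unit of $\FS$.
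\end{Prop}

\begin{proof}
By polarisation, for $x_1,\ldots,x_{2n}\in N$ we have
\begin{equation}\label{Eq:polar}
x_1\cdots x_{2n}=\gamma\sum_\pi\prod_{\{i,j\}\in\pi}b(x_i,x_j),
\end{equation}
where $\pi$ runs through the partitions of $\{1,\ldots,2n\}$ into pairs and $\gamma\in2^{-r}\FS^\times$ for some $r\in\ZZ$. The left side lies in $\FS$.

We claim that $r<n$. Let $\OOO$ be a strict henselisation of the discrete valuation ring $\FS_{(2)}$. If $b(x,x)$ is a unit for some $x\in N\otimes\OOO$, we take all $x_i=x$ in \eqref{Eq:polar}. The number of partitions is odd, so $r\le0$. Otherwise choose $x,y\in N\otimes\OOO$ with $b(x,y)=1$. The polynomial $\frac12b(x+\xi y,x+\xi y)\in\OOO[\xi]$ has derivative $1$ modulo $2$, so it has a root in $\OOO$. Hence we can assume that $b(x,x)=0$ and that $b(x,y)$ is a unit. Then $x^ny^n=\gamma\,n!\,b(x,y)^n$. So $2^r$ divides $n!$ in $\OOO$, and again $r<n$.

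Modulo $E$, equation \eqref{Eq:polar} gives $e_+^ne_-^n=\gamma\,n!\,c^n$. By Remark \ref{Rk:rho} the image of $c^n$ in $R$ is $2^r$ times a unit. Thus $r$ is a non-negative multiple of $n$, which forces $r=0$.
\end{proof}

\begin{Prop}\label{Pr:even}
We have $b(x,x)\in(2,u^4)$ for every $x\in N$.
\end{Prop}

\begin{proof}
Define a linear form $\chi:N\to\FS/2=k[[z,u]]$ by $\chi(\tilde e_\alpha)=b'(e'_\alpha,e'_\alpha)$. Then $b(x,x)\equiv\chi(x)^2$ modulo $2$, and we have to show that the ideal $I=\chi(N)$ lies in $(u^2)$. By \eqref{Eq:b-two} we have $\chi(e_+)=uy$ for some $y\in\FS/2$, and
\begin{equation}\label{Eq:chi}
\chi(\tilde e_+)=\lambda'y^2,\qquad
\chi(\tilde e_i)=\lambda'\chi(e_i)^2,\qquad
\chi(\tilde e_-)=\lambda'u^2\chi(e_-)^2.
\end{equation}
Let $N_0$ be the $W$-span of the $\tilde e_\alpha$, so $N_0/2=H^2_{\dR}(X_0)$. By \eqref{Eq:b-two} and \eqref{Eq:chi}, the values of $b$ and $\chi$ on $N_0$ are constant modulo $\Fn^2$. Denote the constant terms by $b_0$ and $\chi_0$, and write
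\[
e_+\equiv x_0+\sum_iz_ix_i+ux_u\pmod{\Fn^2N}
\]
with $x_0,x_i,x_u\in N_0$. In $N/u=H$ we have $\tilde e_\alpha=2^{-w_\alpha}Fe_\alpha$, so $\nabla_i\tilde e_\alpha$ vanishes at $z=0$ by \eqref{Eq:horizontal}. Hence $x_i$ is the value of $\nabla_ie_+$ at $z=0$. Since $e_+$ generates $\Fil^2(H/2)$, Proposition \ref{Pr:univ} shows that $x_0,\ldots,x_m$ is a basis of $\Fil^1H^2_{\dR}(X_0)$.

The element $b(e_+,e_+)$ lies in $E^2\FS\subseteq4\FS+\Fn^2$. Its coefficient of $u$ is $2b_0(x_0,x_u)$, so $b_0(x_0,x_u)$ is even. By Proposition \ref{Pr:unit} the orthogonal complement of $x_0$ in $N_0/2$ is $\Fil^1$. Thus the class of $x_u$ lies in $\Fil^1$.

Now we compare coefficients in $\chi(e_+)=uy$. The constant term and the coefficients of the $z_i$ give $\chi_0(x_0)=\chi_0(x_i)=0$, so $\chi_0$ vanishes on $\Fil^1$. The coefficient of $u$ then gives $y(0)=\chi_0(x_u)=0$. So $y$ and all $\chi(e_i)$ are non-units, and \eqref{Eq:chi} shows that $I$ is a proper ideal with $I=(y^2)+I^2$. By Nakayama's lemma $I=(y^2)$. Since $uy\in I$, either $y=0$ or $y$ is a non-unit which divides $u$. In both cases $I\subseteq(u^2)$.
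\end{proof}

\section{Displays of symplectic varieties}

We keep the assumptions on $X_0$, including $\rho^n\ne0$ if $p=2$. For odd $p$ we write $N=H$. So for every $p$ we have a module $N$ with bases $(e_\alpha)$ and $(\tilde e_\alpha)$, a form $b$, and a multiplier $\lambda$.

\subsection{Construction of the display}\label{Se:construction}

Let $\kappa:R\to\WW(R)$ be the homomorphism of $W$-algebras with $z_i\mapsto[z_i]$. For $p=2$ we extend it to $\FS$ by $u\mapsto[2]$, as in \cite{Lau:Rel}; then $\kappa(E)=\vv(1)=st$ and $\kappa(\sigma E)=\theta$. In both cases $\kappa$ commutes with $\sigma$.

Let $S=\ul\WW(R)$ and let $M$ be the free graded $S$-module with basis $e_\alpha$ of degree $w_\alpha$, so $M^\tau=N\otimes_\kappa\WW(R)$. Define $F:M^\sigma\to M^\tau$ by $e_\alpha\mapsto\tilde e_\alpha$. With $j=2-w_\alpha-w_\beta$ we put
\[
B(e_\alpha,e_\beta)=
\begin{cases}
\kappa(b(e_\alpha,e_\beta))\,t^j&\text{if }j\ge0,\\
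0&\text{if }j<0\text{ and }p\text{ is odd},\\
\kappa(E^jb(e_\alpha,e_\beta))\,s^{-j}&\text{if }j<0\text{ and }p=2.
\end{cases}
\]
Then $B^\tau$ is the base change of $b$, and $B^\tau\circ F=\lambda B^\sigma$ by \eqref{Eq:b-odd} and \eqref{Eq:b-two}.

We claim that each $B(e_\alpha,e_\alpha)$ lies in $2S$. Only $p=2$ needs an argument. The relation $2u_0=2-[4]$ in $W(R)$ gives
\[
\kappa(u^4)=[16]=2\zeta,\qquad\zeta=[4](1-u_0),
\]
and $\zeta\in\WW(R)$ because $\hat W(\Fm_A)$ is an ideal of $W(A)$ for each $A\in\CCC$. By Proposition \ref{Pr:even} we get $\kappa(b(x,x))\in2\WW(R)$ for all $x\in N$. This proves the claim, using for $\alpha=+$ that $B(e_+,e_+)=\vv_2(\lambda^{-1}\kappa(b(\tilde e_+,\tilde e_+)))$.

Since $S$ has no $2$-torsion, $Q(x)=\frac12B(x,x)$ is a quadratic form on $M$. By Propositions \ref{Pr:odd} and \ref{Pr:unit}, $\ul M=(M,F,Q)$ is a K3 display over $R$. For a deformation $X$ over $A\in\CCC$ we define $\ul H(X)$ to be the base change of $\ul M$ under the classifying map $R\to A$.

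\begin{Remark}\label{Rk:normalise}
The module underlying $\ul H(X_0)$ is $H^2_{\crys}(X_0/W)$. Its quadratic form is determined up to $W^\times$ by being primitive with $n$-th power proportional to $x^{2n}$. We fix one such form. If $k$ is algebraically closed or $X_0$ is projective, it can be chosen such that $\lambda=1$. In the second case one scales it so that its value on an ample class is a power of $p$.
\end{Remark}

\begin{Prop}\label{Pr:canonical}
Up to canonical isomorphism, $\ul M$ is independent of the coordinates $z_i$ and of the chosen bases.
\end{Prop}

\begin{proof}
Let $F_0$ be the $\sigma$-linear endomorphism of $M^\tau=M_0$ induced by $F$, so $F_0e_\alpha=\theta^{w_\alpha}\tilde e_\alpha$. We first show that the pair $(M^\tau,F_0)$, the cup product from $M^\tau$ to the top cohomology, and the isomorphism $M^\tau\otimes R\cong H$ are intrinsic. For odd $p$ this holds because $M^\tau\otimes\WW(A)=H^2_{\crys}(X/\WW(A))$ for each Artin quotient $A$ of $R$, as in \cite{LZ} and \cite[\S8]{Lau}.

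Let $p=2$ and let $R'$ be a non-zero quotient of $R$ which is finite and flat over $W$. The ring $\WW(R')$ is $2$-adically complete and torsion free. The distinguished element $\theta$ divides $4$ in this ring, since $4/\theta=2+[4]u_0^{-1}$. So $(\WW(R'),(\theta))$ is a bounded prism, and $\sigma$ induces a homomorphism $R'\to\WW(R')/\theta$. Let $L(R')$ be the prismatic cohomology of the resulting base change of $\XXX$. For $R'=R_r$ the map $\kappa\circ\sigma$ is a homomorphism of prisms, so
\[
L(R_r)=L^\sigma\otimes^L_\kappa\WW(R_r).
\]
The quotients $R'$ form a cofiltered system, and each Artin quotient $A$ of $R$ is a quotient of some $R_r$. Hence $M^\tau\otimes\WW(A)=H^2(L(R')\otimes^L\WW(A))$ for every $R'$ that maps onto $A$, which is intrinsic, and similarly in degree $4n$.

Over $W(R')$ the ideals $(\theta)$ and $(2)$ coincide, and the base change of $L(R')$ to this ring is $R\Gamma_{\crys}(\XXX_{R'}/W(R'))$ by \cite[Theorem 5.2]{BS}. This gives an intrinsic isomorphism $L(R')\otimes^LR'\cong R\Gamma_{\dR}(\XXX_{R'}/R')$. For $R'=R_r$ it agrees with the one in \S\ref{Se:two} (b). Indeed, both come from multiplicative isomorphisms which are functorial in smooth $R_r$-algebras, and the de Rham functor on these algebras has no non-trivial automorphism because $R_r$ is torsion free; see the rigidity theorem in \cite[\S1]{LL}.

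Now let $p$ be arbitrary. For $i\ge1$, an element $a\in\II(R)$ satisfies $\sigma(a)\in\theta^i\WW(R)$ if and only if $a\in\tau(S_i)$. It follows that $\tau$ identifies $M_i$ with
\[
\{x\in M^\tau\mid x\text{ maps into }\Fil^iH\text{ and }F_0x\in\theta^iM^\tau\},
\]
and $F$ is given by $\theta^{-i}F_0$ on this module. So $(M,F)$ is intrinsic.

Finally, let $B_1$ and $B_2$ be the forms on $M^\tau$ which come from two choices. The ghost components $\WW(R)\to R$ are jointly injective, and under each of them $B_1$ and $B_2$ become proportional by the Fujiki relation. Since $B_1$ takes a unit value, $B_2=hB_1$ with $h\in\WW(R)$. By our normalisation $h$ maps to $1$ in $W$ and the two multipliers agree, so $\sigma(h)=h$. As $\sigma$ is nilpotent on $\hat W(\Fm_A)$ for each $A\in\CCC$, we get $h=1$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{Th:main}
Let $X_0$ be primitive symplectic of dimension $2n$ over a perfect field $k$ of characteristic $p$. If $p=2$, assume that $\rho^n\ne0$.
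\begin{enumerate}
\item If $b_2=h^{1,1}+2$, then for each $A\in\CCC$ the functor $X\mapsto\ul H(X)$ is an equivalence between deformations of $X_0$ and deformations of the K3 display $\ul H(X_0)$ over $A$. More generally, for a surjection $A'\to A$ in $\CCC$, lifts of $X$ to $A'$ are equivalent to lifts of $\ul H(X)$ to $A'$.
\item If $b_2\ne h^{1,1}+2$, the deformation functor of $X_0$ is not isomorphic to that of any K3 display of rank $b_2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assertion (2) follows from Corollary \ref{Co:prorep} since $\dim H^1(X_0,T)=h^{1,1}$.

In (1), by Corollary \ref{Co:prorep} and Proposition \ref{Pr:univ}, both deformation problems have no non-trivial automorphisms and are pro-represented by power series rings over $W$ in $m$ variables. So it suffices to show that the map is bijective for $A=k[\epsilon]$ with $\epsilon^2=0$. The assertion on lifts then follows by taking fibres.

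Let $X$ be given by $z_i\mapsto a_i\epsilon$ with $a_i\in k$. The induced homomorphism $\kappa:R\to\WW(k[\epsilon])$ is
\[
h\mapsto h(0)+\sum_i\frac{\partial h}{\partial z_i}(0)\,[a_i\epsilon].
\]
If $p=2$, the elements $\kappa(u)$ and $\zeta$ map to zero in $\WW(k[\epsilon])$, and we replace $N$ by $N/u=H$. So in all cases we have bases $(e_\alpha)$ and $(\tilde e_\alpha)$ of $H$ with $\tilde e_\alpha=p^{-w_\alpha}Fe_\alpha$, and the first basis is adapted to the Hodge filtration modulo $p$. Write $\tilde e=e\cdot g$ with an invertible matrix $g$ over $R$. The matrix of $F$ in $\ul H(X)$ is $\kappa(g)$, and each coefficient of $Q$ has the form $\kappa(h)t^j$ or $\kappa(h)s^j$ with $h\in R$. Therefore $\ul H(X)$ differs from the trivial deformation by a cocycle $(\xi,\eta)$ of level zero in the sense of \S\ref{Se:def}, with
\[
\xi=\sum_i[a_i\epsilon]\,\frac{\partial g}{\partial z_i}(0)\,g(0)^{-1}.
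\]
By \eqref{Eq:horizontal} the elements $\nabla_i\tilde e_\alpha$ vanish at $z=0$, so there $\nabla_ie=-e\cdot(\partial g/\partial z_i)g^{-1}$. Hence
\[
\xi(e_+)=-\sum_i\nabla_ie_+\otimes a_i\epsilon\quad\text{in }H^2_{\dR}(X_0)\otimes k\epsilon.
\]
The classes of the $\nabla_ie_+$ form a basis of $\Fil^1/\Fil^2$ by Proposition \ref{Pr:univ}. By Lemma \ref{Le:complex} the map from $(a_i)\in k^m$ to the class of $(\xi,\eta)$ in $H^1(C)$ is bijective, and Proposition \ref{Pr:lift} finishes the proof.
\end{proof}

\begin{Cor}\label{Co:K3type}
Let $X_0$ be a smooth proper geometrically connected $k$-scheme of dimension $2n$ which satisfies (1) and (2) of Definition \ref{Def:sympl}, with $\rho^n\ne0$ and $h^{i,j}=0$ for $i+j=3$. Then the conclusion of Theorem \ref{Th:main} (1) holds, for every $p$ and $n$. In particular it holds for every scheme of K3 type.
\end{Cor}

\begin{proof}
The de Rham cohomology of $X_0$ vanishes in degrees $1$ and $3$, so $b_2=\dim H^2_{\dR}(X_0)=h^{1,1}+2$. By Remark \ref{Rk:rho}, $X_0$ is primitive symplectic.
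\end{proof}

\begin{Remark}
Under the assumptions of \cite[\S8.2]{Lau} we recover the functor considered there. The underlying display is constructed in the same way. The form of Langer--Zink is horizontal, perfect of rank at least $3$, and vanishes on $\omega$. So it generates the ideal $\mathfrak P$ in the proof of Proposition \ref{Pr:Fujiki}, and it is a unit multiple of $b$.
\end{Remark}

\subsection{Examples}\label{Se:examples}

The hypotheses of Theorem \ref{Th:main} can be checked over an algebraic closure, so let $k$ be algebraically closed.

Let $Y$ be a K3 surface over $k$ and let $X_0=Y^{[n]}$ be its Hilbert scheme of $n$ points. By \cite{Deligne} we have $h^0(T_Y)=h^2(T_Y)=0$ and $h^1(T_Y)=20$, so the theorem applies to $Y$ itself for every $p$. Let $n\ge2$. A projective lift of $Y$ to a discrete valuation ring of characteristic zero exists by \cite{Deligne}. By \cite{Beauville} it follows that $b_2=23$ and $\chi(\OOO_{X_0})=n+1$. On the Hilbert scheme of the lift, the induced $2$-form is regular and non-degenerate on the generic fibre and on the locus of reduced subschemes. The complement has codimension two, so the same holds everywhere, and $X_0$ is symplectic.

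\begin{Example}[Hilbert squares, all $p$]
Let $n=2$. The universal subscheme $\pi:Z\to X_0$ is the blow-up of $Y\times Y$ in the diagonal. Let $D$ be the exceptional divisor and let $N_Z$ be the normal bundle of $Z$ in $Y\times X_0$, so $T_{X_0}=\pi_*N_Z$. In every characteristic we have $\Omega^1_{Z/X_0}=\OOO_D(-D)$, which gives an exact sequence
\[
0\to pr_1^*T_Y\to N_Z\to\OOO_D(2D)\to0.
\]
Here $\OOO_D(2D)$ is the canonical bundle of $D$. The outer terms have cohomology only in degrees $1$ and $3$, of dimension $20$ and $1$ respectively. So $h^{1,0}=0$ and $h^{1,1}=21$.

The line bundle $\pi_*\OOO_Z/\OOO_{X_0}$ pulls back to $\OOO_Z(-D)$ and thus has no sections. Hence $H^1(\OOO_{X_0})\subseteq H^1(\OOO_Z)=0$, and Serre duality with $\chi(\OOO_{X_0})=3$ gives $h^{0,2}=1$ and $\rho^2\ne0$. A $2$-form on $X_0$ induces a symmetric $2$-form on $Y\times Y$, so $h^{2,0}=1$. Therefore Theorem \ref{Th:main} (1) applies.
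\end{Example}

\begin{Example}[All Hilbert schemes, $p\ge5$]
In this case $Y$ has a projective lift to $W$ by \cite[\S2]{Ogus}. The integral cohomology of the complex Hilbert scheme is torsion free by \cite{Markman}. The comparison theorem of \cite{FM} in degrees $\le p-2$ gives $H^1_{\dR}(X_0)=0$ and $\dim H^2_{\dR}(X_0)=23$, and the Hodge spectral sequence degenerates in these degrees by \cite{DI}; cf.\ \cite[\S6]{Zou}. By semicontinuity the Hodge numbers in degrees $\le2$ are those of characteristic zero. So Theorem \ref{Th:main} (1) applies for every $n$.
\end{Example}

In both examples the bilinear form $B$ on $H^2_{\crys}(X_0/W)$ is degenerate modulo $p$ when $p$ divides $2(n-1)$. Indeed, $B$ is a multiple of the usual Beauville--Bogomolov form, and the factor lies in $W$ since the latter is perfect on $H^2_{\crys}(Y/W)$. Let $2\delta$ be the class of the exceptional divisor of the Hilbert--Chow morphism, and let $\Gamma$ be a general fibre of this divisor. Then $\delta$ has degree $-1$ on $\Gamma$, so it is primitive, and $B(\delta,x)$ is a $W$-multiple of $2(n-1)\int_\Gamma x$.

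\begin{Example}[Other deformation types]
An excellent irreducible symplectic variety in the sense of \cite{FHL} has the same Hodge numbers as an irreducible symplectic lift to characteristic zero. So Theorem \ref{Th:main} (1) applies to all of them when $p$ is odd. By \cite[\S2]{FHL}, for large $p$ this includes varieties of each of the four known deformation types. Those of generalised Kummer type have $b_3\ne0$ and are never of K3 type.
\end{Example}

\end{document}
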